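# The exact height and fill-up level in the asymmetric Rényi problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota, Magner and Szpankowski determined the height of a biased PATRICIA trie, equivalently the number of queries in the asymmetric Rényi problem, up to an error $o(\log\log n)$. We show that the height is concentrated on two explicit consecutive integers, and we find the probabilities of both. The result is uniform as the bias tends to $1/2$, so it also describes the transition to the symmetric case. We determine the exact almost sure fluctuations of the height, and prove a uniform two-point law for the fill-up level.

## 1. Introduction and results

Take independent infinite binary strings whose bits are independent, equal to $1$ with probability $p\ge 1/2$ and to $0$ with probability $q=1-p$. A finite word is *occupied* if it is a prefix of one of the strings. A word $w$ is *branching* if both $w0$ and $w1$ are occupied. The branching words are the internal nodes of the PATRICIA trie, and the *depth* of a string is its number of branching prefixes.

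For the first $n$ strings, the *height* $H_n$ is the largest depth, and the *fill-up level* $F_n$ is the smallest depth minus one. In Rényi's problem with inconclusive queries ignored, $H_n$ is the number of queries needed to recover all $n$ labels, and $F_n+1$ is the number needed to recover at least one [1, 2].

### Previous results

For fixed $p>1/2$, the best results known to us are those of Drmota, Magner and Szpankowski [1, 2], which refine the first-order asymptotics of Pittel [7]. With high probability,

$$H_n=\log_{1/p}n+\tfrac12\log_{p/q}\log n+o(\log\log n),$$

$$F_n=\log_{1/q}n-\log_{1/q}\log\log n+o(\log\log\log n).$$

For $p=1/2$, Pittel and Rubin [3] proved $H_n=\log_2n+(1+o(1))\sqrt{2\log_2n}$. In that case also $F_n=\log_2n-(1+o(1))\log_2\log n$; see [2, 4].

Knessl and Szpankowski [5] used the WKB method to predict that for $p=1/2$ the height is concentrated on one or two points near $\lfloor\log_2n+\sqrt{2\log_2n}-1/2\rfloor$. Their derivation is not rigorous, as noted by Drmota, Fuchs, Hwang and Neininger [6], who proved two-point concentration for a different model, symmetric digital search trees.

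### Notation

Fix $p_0\in(1/2,1)$. Unless $p$ is declared fixed, it may depend on $n$, and all estimates are uniform over $p\in[1/2,p_0]$. Put

$$r=q/p,\qquad a=\log(1/p),\qquad \varepsilon=\log(p/q),\qquad \theta=\varepsilon/a,$$

$$T_t=p^t+q^t,\qquad \tau(t)=\log T_t,\qquad \phi(z)=1-e^{-z},\qquad K=\prod_{m\ge2}(1-T_m)^{-1}.$$

The centering for the height is

$$h_n=\min_{t>1}f(t),\qquad f(t)=t+\frac12+\frac{t\log(npq)+\int_0^t\tau(u)\,du}{-\tau(t)}. \tag{1}$$

Define functions $g_k$ by $g_0=\phi/2$ and

$$g_k(x)=\phi(qx)\,g_{k-1}(px)+\phi(px)\,g_{k-1}(qx). \tag{2}$$

Finally, let $k_n=\lfloor h_n+1/2\rfloor$ and $\lambda_n=Kg_{k_n}(n)$.

### New results

**Theorem 1 (law of the height).** Uniformly in $p\in[1/2,p_0]$:

(a) For every fixed $\eta>0$, $\ \mathbb P(\lfloor h_n-\eta\rfloor\le H_n\le\lfloor h_n+\eta\rfloor)\to1$.

(b) $\mathbb P(H_n=k_n-1)=e^{-\lambda_n}+o(1)$ and $\mathbb P(H_n=k_n)=1-e^{-\lambda_n}+o(1)$.

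(c) $\mathbb EH_n=k_n-e^{-\lambda_n}+o(1)$ and $\operatorname{Var}H_n=e^{-\lambda_n}(1-e^{-\lambda_n})+o(1)$.

**Theorem 2 (explicit forms).** Let $\Phi(z)=\prod_{i\ge0}\phi(zp^{-i})$.

(a) For fixed $p>1/2$,

$$\boxed{\,h_n=\log_{1/p}(qn)+\frac12\log_{p/q}\!\left(\frac{2e\,\theta^2\log n}{\log\log n}\right)-\frac12+o(1)\,}$$

and, with $k=k_n$,

$$\lambda_n\sim\frac Kq\prod_{i\ge1}(1+r^i)\ \sum_{b\ge0}\frac{k^b}{b!}\,\Phi\big(nq^{b+1}p^{k-b}\big).$$

(b) For $p=1/2$, we have $h_n=\log_2n+\sqrt{2\log_2n-3}-\frac12$ and $\lambda_n\sim\frac K2\,n\,\Phi(n2^{-k_n})$.

(c) Uniformly in $p\in[1/2,p_0]$,

$$h_n=\log_{1/p}n+(1+o(1))\frac{\sqrt{\log n}}{a}\,G\big(\theta\sqrt{\log n}\big),\qquad G(\beta)=\min_{u>0}\Big\{\frac u2+\frac{\log(1+e^{-\beta u})}{u}\Big\}.$$

Here $G(0)=\sqrt{2\log2}$, and $G(\beta)\sim(\log\beta)/\beta$ as $\beta\to\infty$.

Thus the error term of [1, 2] is replaced by an explicit $\log\log\log n$ term, an explicit constant, and rounding. Part (b) proves the concentration predicted in [5]. Part (c) shows that the phase transition observed in [1] takes place at $p-1/2\asymp(\log n)^{-1/2}$.

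**Theorem 3 (almost sure fluctuations).** For fixed $p\in[1/2,1)$, almost surely

$$\liminf_{n\to\infty}(H_n-h_n)=-1,\qquad \limsup_{n\to\infty}(H_n-h_n)=\theta .$$

If $p<(\sqrt5-1)/2$, there are deterministic integers $j_n$ such that almost surely $H_n\in\{j_n,j_n+1\}$ for all large $n$. If $p>(\sqrt5-1)/2$, there are no such integers.

For the fill-up level, put

$$\kappa=\lfloor\log_{1/q}n\rfloor,\qquad \omega=\max_{0\le b\le\kappa}r^b\log\binom\kappa b,\qquad \xi_n=\log_{1/q}(n/\omega),$$

$$\nu_k=\sum_{b=0}^k\binom kb m_be^{-m_b},\qquad\text{where } m_b=nq^{k-b}p^b.$$

**Theorem 4 (law of the fill-up level).** Uniformly in $p\in[1/2,p_0]$, for every fixed $\eta>0$,

$$\mathbb P(\lfloor\xi_n-\eta\rfloor\le F_n\le\lfloor\xi_n+\eta\rfloor)\to1 .$$

With $k=\lfloor\xi_n+1/2\rfloor$, we have $\mathbb P(F_n=k)=e^{-\nu_k}+o(1)$ and $\mathbb P(F_n=k-1)=1-e^{-\nu_k}+o(1)$.

For fixed $p>1/2$,

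$$\xi_n=\log_{1/q}n-\log_{1/q}\log\log n-\log_{1/q}\Big(\max_{b\in\mathbb N}b\,r^b\Big)+o(1).$$

If instead $\varepsilon\log_2n\to\beta\in[0,\infty)$, then

$$\omega\sim\log_2n\cdot\max_{0\le t\le1}e^{-\beta t}\big(-t\log t-(1-t)\log(1-t)\big).$$

In particular, $\xi_n=\log_2n-\log_2\log n+o(1)$ for $p=1/2$.

Theorem 4 is the easier part of the paper. Its proof reduces the PATRICIA problem to an occupancy problem of the kind that Pittel [8] analysed for ordinary tries with fixed $p$.

Our proofs do not use the Mellin analysis of [1, 2]. They rely on standard tools: Poissonization, the second moment method and exponential tilting. The main point is that, near the maximal depth, path compression affects the expected number of nodes only through the factor $K$. What remains is a sum of positive terms, which can be estimated by a change of measure.

## 2. Poisson approximation

Under $\mathbf P_x$, with expectation $\mathbf E_x$, the number of strings is Poisson with mean $x$, and $H$ denotes the height (zero if there are no strings). Let $\mu(w)$ be the probability that a string has prefix $w$, and let $N(w)$ be the number of strings with that prefix. Then $N(w)$ is Poisson with mean $x\mu(w)$. Strings in disjoint cylinders form independent Poisson processes.

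For a word $w$ of length $k$, put

$$w^{(i)}=w_1\cdots w_{i-1}(1-w_i)\quad(1\le i\le k),\qquad w^{(k+1)}=w.$$

These $k+1$ cylinders partition the space of strings. Call $w$ *full* if all of them are occupied. Splitting on the first letter shows that the solution of (2) is

$$g_k(x)=\frac12\sum_{|w|=k}\ \prod_{i=1}^{k+1}\phi\big(x\mu(w^{(i)})\big)=\frac12\sum_{|w|=k}\mathbf P_x(w\text{ is full}). \tag{3}$$

For $k\ge1$, let $Y_k$ be the number of branching words with exactly $k-1$ branching proper prefixes, and put $y_k(x)=\mathbf E_xY_k$. The trie has $2Y_k$ nodes at depth $k$, and $H\ge k$ if and only if $Y_k\ge1$.

**Lemma 1.** Let $K_j=\prod_{m=2}^{j+1}(1-T_m)^{-1}$. For $1\le j\le k$ and $x>0$,

$$K_j\,e^{-xp^{k-j}}g_k(x)\le y_k(x)\le Kg_k(x).$$

*Proof.* Consider a node of the trie with $m\ge2$ strings below it. At the first bit where these strings disagree, they split binomially, conditioned on the split being nontrivial. Their later bits remain independent. So for $1\le m'<m$, the expected number of children of size $m'$ is $B(m,m')/(1-T_m)$, where

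$$B(m,m')=\binom m{m'}\big(p^{m'}q^{m-m'}+q^{m'}p^{m-m'}\big).$$

Given $n_0$ strings in total, the mean of $2Y_k$ is therefore

$$\sum_{n_0>n_1>\dots>n_k\ge1}\ \prod_{i=0}^{k-1}\frac{B(n_i,n_{i+1})}{1-T_{n_i}} .$$

The product of the numerators is the expected number of words $w$ of length $k$ with $N(w_1\cdots w_i)=n_i$ for all $i$. A word is full exactly when these counts are strictly decreasing and positive. Hence

$$2y_k(x)=\sum_{|w|=k}\mathbf E_x\Big[\mathbf 1_{\{w\text{ full}\}}\prod_{i=0}^{k-1}\big(1-T_{N(w_1\cdots w_i)}\big)^{-1}\Big].$$

The counts in this product are distinct integers, each at least $2$. So the product is at most $K$, which gives the upper bound.

The product is at least $K_j$ if each of $w^{(k-j+1)},\dots,w^{(k+1)}$ contains exactly one string. The means of these $j+1$ counts add up to at most $xp^{k-j}$. A Poisson variable of mean $z$, conditioned to be positive, equals $1$ with probability $ze^{-z}/\phi(z)\ge e^{-z}$. Independence now gives the lower bound. ∎

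Since $T_m\le p_0^{m-1}$, the constant $K$ is bounded and $K_j\to K$, both uniformly in $p$.

**Lemma 2.** Fix $\gamma>0$. As $x\to\infty$, uniformly over integers $k$ with $xp^k\le(\log x)^{-\gamma}$,

$$\mathbf P_x(H<k)=\exp\big(-(1+o(1))Kg_k(x)\big)+O(x^{-2}).$$

*Proof.* Put $W=(\log x)^2$ and $\delta=(\log x)^{-\gamma}$. Call a pair $(z,t)$ *admissible* if $t\ge1$ is an integer, $0<z\le W$ and $zp^t\le\delta$.

*Step 1: a first moment bound.* Let $c=\gamma/(4+2\gamma)$ and let $(z,t)$ be admissible. If $(1-c)t\le i\le t$, then

$$zp^i=z^{1-i/t}(zp^t)^{i/t}\le W^{1-i/t}\delta^{i/t}\le\delta^{1/2}.$$

At least $ct$ integers $i$ lie in this range. Since $\mu(w^{(i)})\le p^i$ for $i\le |w|$, Lemma 1 and (3) give

$$y_t(z)\le K2^t\phi(z)\prod_{i=1}^t\min(1,zp^i)\le K\zeta^t\phi(z),\qquad \zeta:=2\delta^{c/2}\to0. \tag{4}$$

*Step 2: a second moment bound.* Let $(z,t)$ be admissible. For a word $u$ and $1\le i<t$, let $\chi(u,i)$ be the $\mathbf P_z$-probability that exactly $t-1-i$ of $u^{(1)},\dots,u^{(|u|)}$ are occupied. Write $z_u=z\mu(u)$.

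Of two distinct words counted by $Y_t$, neither is a prefix of the other. Classify such pairs by their longest common prefix $u$, and by the number $t-1-i$ of branching proper prefixes of $u$. Independence gives

$$\mathbf E_z[Y_t(Y_t-1)]=2\sum_{i=1}^{t-1}\sum_u\chi(u,i)\,y_i(pz_u)\,y_i(qz_u).$$

If $\chi(u,i)>0$, then $|u|\ge t-1-i$, so $qz_up^i\le zp^t\le\delta$. Thus $(qz_u,i)$ is admissible, and (4) gives $y_i(qz_u)\le K\zeta^i\phi(qz_u)$.

For each $i$ we also have

$$\sum_u\chi(u,i)\,y_i(pz_u)\,\phi(qz_u)\le y_t(z).$$

Indeed, the left side is the expected number of words counted by $Y_t$ whose $(t-i)$-th branching prefix is followed by the letter $1$.

Summing over $i$ gives $\mathbf E_z[Y_t(Y_t-1)]=O(\zeta)\,y_t(z)$. By Bonferroni's inequality and (4),

$$\mathbf P_z(H\ge t)=(1+O(\zeta))\,y_t(z)=O(\zeta). \tag{5}$$

*Step 3: independent subtrees.* Let $\mathcal C$ be the set of words $v$ that are minimal, in the prefix order, subject to $x_v:=x\mu(v)\le W$. Their cylinders partition the space, and $qW<x_v\le W$. All of them are occupied except with probability at most $xe^{-qW}=O(x^{-2})$.

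When they are all occupied, every proper prefix of every $v\in\mathcal C$ is branching. Then $H=\max_v(|v|+H^v)$, where $H^v$ is the height of the trie built from the suffixes following $v$. The $H^v$ are independent, so with $t_v=k-|v|$,

$$\mathbf P_x(H<k)=\prod_{v\in\mathcal C}\big(1-\mathbf P_{x_v}(H\ge t_v)\big)+O(x^{-2}).$$

We have $x_vp^{t_v}\le xp^k\le\delta$ and $x_v\ge1$. Hence $t_v\ge\log_{1/p}(1/\delta)$, and $(x_v,t_v)$ is admissible. Lemma 1 with $j=\lfloor\frac12\log_{1/p}(1/\delta)\rfloor$ gives $y_{t_v}(x_v)=(1+o(1))Kg_{t_v}(x_v)$, uniformly in $v$. By (5), the product above equals

$$\exp\Big(-(1+o(1))K\sum_{v\in\mathcal C}g_{t_v}(x_v)\Big).$$

Finally, group the words in (3) by their prefix in $\mathcal C$:

$$g_k(x)=\sum_{v\in\mathcal C}g_{t_v}(x_v)\,\mathbf P_x\big(v^{(1)},\dots,v^{(|v|)}\text{ are occupied}\big).$$

Each probability here is $1-O(x^{-2})$, because the event holds whenever all of $\mathcal C$ is occupied. ∎

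## 3. Estimating the first moment

Put $L=\log_{1/p}(npq)$ and $\ell(t)=\log(1+r^t)$, so that $\tau(t)=-at+\ell(t)$. Rearranging (1) gives

$$D(t):=f(t)-L-\frac12=\frac{at^2/2+L\ell(t)+J(t)}{at-\ell(t)},\qquad J(t)=\int_0^t(\ell(u)-\ell(t))\,du. \tag{6}$$

Here $0\le J(t)\le t\log2$. For large $n$, $D(t)\to\infty$ both as $t\downarrow1$ and as $t\to\infty$, so the minimum in (1) is attained. Let $s$ be a minimizer, and write $h=h_n$ and $\pi=q^s/T_s$.

**Lemma 3.** For large $n$, we have $c\log\log n\le s\le C\sqrt{\log n}$ and $D(s)\ge s/2$. Moreover,

$$\log(npq)+(h-s-\tfrac12)\tau'(s)=0, \tag{7}$$

$$(h-s-\tfrac12)\,\varepsilon\pi=a\,(s-D(s))\le as/2. \tag{8}$$

*Proof.* Let $\tilde D(t)=t/2+L\ell(t)/(at)$ for $t>0$. For $t>1$ we have $a(t-1)\le-\tau(t)\le at$. So (6) gives

$$D(t)\ge\tilde D(t)\quad(t>1),\qquad D(t)=(1+O(1/t))\tilde D(t)\quad(t\ge2). \tag{9}$$

In particular $D(s)\ge s/2$. Testing $t=\sqrt L$ shows that $\tilde D(s)=O(\sqrt L)$, so $s=O(\sqrt L)$. Since $\ell(s)\ge r^s/2$, it also gives $r^s=O(s/\sqrt L)$. As $r$ is bounded away from $0$, this forces $s\ge c\log L$.

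For every real $k$, definition (1) says that

$$(k-f(t))\tau(t)=t\log(npq)+(k-t-\tfrac12)\tau(t)+\int_0^t\tau. \tag{10}$$

Take $k=h$ and differentiate at $t=s$ to get (7). Substituting $\tau'(s)=-a-\varepsilon\pi$ in (7) gives (8). ∎

**Lemma 4.** Fix $A>0$. For large $n$ and integers $k$,

$$g_k(n)\le C\,T_s^{\,k-h}\quad\text{if }k\ge h-A,\qquad\quad g_k(n)\ge c_A\,s^{-1/2}\,T_s^{\,k-h}\quad\text{if }|k-h|\le A .$$

*Proof.* Let $j=\lfloor s\rfloor$, $\alpha=s-j$ and $d=k+1-j$. Then $d\ge1$ by Lemma 3. For $|w|=k$, define

$$z_i=n\mu(w^{(i)}),\qquad Z=n\mu(w_1\cdots w_d),\qquad X(w)=Z^\alpha\prod_{i=d+1}^{k+1}z_i,$$

$$R(w)=Z^{-\alpha}\prod_{i=1}^d\phi(z_i)\prod_{i=d+1}^{k+1}\frac{\phi(z_i)}{z_i}. \tag{11}$$

Let $M=\sum_wX(w)$, and let $Q$ be the probability measure $X/M$. By (3),

$$2g_k(n)=M\,\mathbb E_QR. \tag{12}$$

*The normalizing constant.* The weight $X(w)/n^s$ is a product of one-letter factors. A letter $w_l$ with $l\le d$ contributes $\mu(w_l)^s$. A letter with $l>d$ contributes $\mu(1-w_l)\mu(w_l)^{m-1}$, where $m=k+2-l\in[2,j]$.

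So the letters are independent under $Q$, and each of the first $d$ equals $0$ with probability $\pi$. Also

$$M=n^sT_s^d\prod_{m=2}^j(qp^{m-1}+pq^{m-1})=n^sT_s^d(pq)^{j-1}\prod_{i=0}^{j-2}T_i. \tag{13}$$

The function $\tau$ is convex, $\tau'$ is bounded, and $\int_0^\infty\tau''\le\varepsilon$. The trapezoidal rule therefore gives

$$\sum_{i=0}^{j-2}\tau(i)=\int_0^s\tau-(\tfrac32+\alpha)\tau(s)+O(1).$$

Combining this with (13) and (10), we get $\log M=(k-h)\tau(s)+O(1)$. That is, $M\asymp T_s^{k-h}$.

*Upper bound.* We have $\phi(z_d)\le z_d^\alpha\le(Z/r)^\alpha$. Every other factor in the two products in (11) is at most $1$. Thus $R\le1/r$, and (12) gives the upper bound.

*Lower bound.* We have $\sum_{i>d}z_i=Z$, and $z_i\ge qZp^{-(d-i+1)}$ for $i\le d$. Since $\phi(z)/z\ge e^{-z}$,

$$R\ge Z^{-\alpha}e^{-Z}\prod_{l\ge1}\phi(qZp^{-l}).$$

So $R$ is bounded away from zero when $|\log Z|$ is bounded. It suffices to show that $Q(|\log Z|\le C_A)\ge c_As^{-1/2}$ when $|k-h|\le A$.

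Under $Q$ we have $Z=np^dr^S$ with $S\sim\operatorname{Bin}(d,\pi)$. Since $d=h-s-\frac12+O_A(1)$, equations (7) and (8) give

$$\mathbb E_Q\log Z=\log n+d\tau'(s)=O_A(1),\qquad \sigma^2:=\operatorname{Var}_Q\log Z\le\varepsilon^2d\pi=O_A(s). \tag{14}$$

If $\varepsilon=0$, then $Z$ is constant and we are done. Otherwise, Chebyshev's inequality gives $Q(|S-d\pi|\le2\sigma/\varepsilon)\ge3/4$. This range is covered by at most $4\sigma+2$ blocks of $\lceil1/\varepsilon\rceil$ consecutive integers. One of these blocks has probability at least $c/(1+\sigma)$.

The binomial law is unimodal, with a mode within $1$ of $d\pi$. Sliding the block towards that mode, until it contains the mode, does not decrease its probability. On the resulting block, $\varepsilon|S-d\pi|\le1+\varepsilon$, so $|\log Z|\le C_A$. Since $1+\sigma=O_A(\sqrt s)$, this proves

$$\mathbb E_QR\ge c_As^{-1/2}, \tag{15}$$

and the lower bound follows from (12). ∎

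## 4. Proof of Theorem 1

Fix $A$ and let $|k-h|\le A$. By Lemma 3,

$$np^k=p^{k-L}/(pq)=O_A(p^{s/2})\le(\log n)^{-2\gamma}$$

for some $\gamma=\gamma(p_0)>0$ and all large $n$. So Lemma 2 applies at $x_\pm=n\pm n^{2/3}$.

The function $\phi(z)$ increases, $\phi(z)/z$ decreases, and $k=O(\log n)$. Hence (3) gives $g_k(x_\pm)\sim g_k(n)$.

Adding strings cannot decrease the height. Poisson variables with means $x_-$ and $x_+$ lie below and above $n$, respectively, except with probability $O(e^{-cn^{1/3}})$. Therefore

$$\mathbb P(H_n<k)=\exp\big(-(1+o(1))Kg_k(n)\big)+O(n^{-2})\qquad(|k-h|\le A). \tag{16}$$

A Poisson variable of mean $n$ is at least $n$ with probability bounded away from zero. So monotonicity, Lemma 1 and Lemma 4 give

$$\mathbb P(H_n\ge k)\le C\,\mathbf P_n(H\ge k)\le Cy_k(n)\le C'T_s^{\,k-h}\qquad(k\ge h). \tag{17}$$

We have $T_s\le p^{s-1}\le e^{-cs}$ and $s\ge c\log\log n$. Thus, for fixed $\eta>0$, (16) and Lemma 4 give

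$$\mathbb P(H_n<\lfloor h-\eta\rfloor)\le\exp\big(-(\log n)^{c_\eta}\big)+O(n^{-2}). \tag{18}$$

Part (a) follows from (17) and (18). Taking $\eta=1/2$ shows that $H_n\in\{k_n-1,k_n\}$ with high probability. Then (16) at $k=k_n$ gives (b).

For (c), it is enough to show that

$$\mathbb E\big[(H_n-k_n)^2;\ H_n\notin\{k_n-1,k_n\}\big]\to0.$$

Values above $k_n$ contribute $O(T_s^{1/2})$ by (17). Values below $k_n-1$ contribute at most $k_n^2=O(\log^2n)$ times the bound (18) with $\eta=1/2$. Both contributions tend to zero. ∎

## 5. Proof of Theorem 2

**Part (a): the centering.** Fix $p>1/2$. Testing $t=\log_{p/q}L$ in (9) gives $D(s)=O(\log\log n)$. With Lemma 3, this shows $s\asymp D(s)\asymp\log\log n$.

Now $J(s)=O(1)$ and $\ell(s)\sim\pi\sim r^s$. Put $V=Lr^s/(as)$. Equations (6) and (8) become

$$D(s)=\frac s2+(1+o(1))V+o(1),\qquad (1+o(1))\,\varepsilon Vs=s-D(s)\le\frac s2 .$$

The second relation shows that $V=O(1)$. The first then gives $D(s)=s/2+O(1)$. Substituting this back into the second gives $V\to1/(2\varepsilon)$. In other words,

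$$\varepsilon s=\log\frac{2\varepsilon L}{as}+o(1).$$

It follows that $\varepsilon s\sim\log\log n$. Using this on the right side, together with $L\sim(\log n)/a$, we obtain

$$s=\log_{p/q}\frac{2\theta^2\log n}{\log\log n}+o(1). \tag{19}$$

Finally, $h=L+\frac12+\frac s2+\frac1{2\varepsilon}+o(1)$ and $L=\log_{1/p}(qn)-1$. This is the stated formula.

**Part (a): the parameter $\lambda_n$.** Use the notation of Lemma 4 with $k=k_n$. Define $\rho(Z)$ from (11) by replacing each $z_i$ with $qZp^{i-d-1}$ and extending the first product to all integers $i\le d$. Then $\rho(Z)\le Z^{-\alpha}\phi(rZ)\le1$, and

$$Z^s\rho(Z)=q^{-j}p^{-j(j-1)/2}\,\Phi(qZp^{j-1}). \tag{20}$$

Let $\mathcal E$ be the event that $|\log Z|\le as/4$ and that $w_i=1$ whenever $|i-d|\le s/2$. Under $Q$, each of these letters is $0$ with probability $O(r^{s/2})$. By (14) and Chebyshev's inequality, $Q(\mathcal E^c)=O(1/s)$.

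On $\mathcal E$, the factors of $R$ and of $\rho(Z)$ with $|i-d|\le s/2$ coincide. In both expressions, the arguments with $i>d+s/2$ add up to $O(p^{s/4})$. The arguments with $i<d-s/2$ are at least $qp^{s/4}p^{-(d-i+1)}$. So the remaining factors have product $1+O(p^{s/4})$ in both.

Since $R$ and $\rho$ are bounded, $\mathbb E_QR=\mathbb E_Q\rho(Z)+O(1/s)$. By (15), $\mathbb E_QR\sim\mathbb E_Q\rho(Z)$.

The product over $m$ in (13) equals $q^{j-1}p^{j(j-1)/2}\prod_{i=0}^{j-2}(1+r^i)$. Hence (12) and (20) give

$$g_k(n)\sim\frac1q\prod_{i\ge1}(1+r^i)\sum_{b=0}^d\binom db\Phi(nq^{b+1}p^{k-b}).$$

For $b\le k^{1/3}$ we have $\binom db\sim k^b/b!$ uniformly, because $k-d=O(\log k)$. For $b>k^{1/3}$, the inequality $np^k\le1$ gives $\Phi(nq^{b+1}p^{k-b})\le\Phi(r^b)\le e^{-cb^2}$. With either coefficient, these terms total $O(e^{-c'k^{2/3}})$. This is negligible, since $g_k(n)\ge k^{-C}$ by Lemma 4 and (19). The formula for $\lambda_n$ follows.

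**Part (b).** Here $\ell=a=\log2$, $J=0$ and $L=\log_2n-2$. Thus

$$D(t)=1+\frac{t-1}2+\frac{L+1/2}{t-1}.$$

So $s=D(s)=1+\sqrt{2L+1}$, which gives $h_n$. For $k=k_n$ we have $n2^{-k}\to0$, and (3) gives

$$g_k(n)=2^{k-1}\phi(n2^{-k})\prod_{i=1}^k\phi(n2^{-i})\sim\frac n2\,\Phi(n2^{-k}).$$

**Part (c).** The argument of Lemma 3 shows that a minimizer of $\tilde D$ on $(0,\infty)$ is also at least $c\log\log n$. Hence (9) gives $D(s)\sim\min\tilde D\to\infty$. Replacing $L$ by $(\log n)/a$ changes $\tilde D$ by a factor $1+o(1)$. The substitution $t=u\sqrt{\log n}/a$ then gives the stated formula.

The value of $G(0)$ is immediate. For large $\beta$, write

$$\beta G(\beta)=\min_{v>0}\Big\{\frac v2+\frac{\beta^2\log(1+e^{-v})}{v}\Big\}.$$

Taking $v=2\log\beta$ gives the upper bound $\log\beta+o(1)$. For fixed $\eta\in(0,1)$ and $v\le(2-\eta)\log\beta$, the second term is at least $c\beta^\eta/\log\beta$. For larger $v$, the first term is at least $(1-\eta/2)\log\beta$. Hence $\beta G(\beta)\sim\log\beta$. ∎

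## 6. Proof of Theorem 3

Let $\bar h(x)$ be the expression for $h_n$ in Theorem 2(a) or 2(b), with $n=x$ and the $o(1)$ omitted. Then $x\bar h'(x)\to1/a$. For large $u$, put $n(u)=\lceil\bar h^{-1}(u)\rceil$. Thus $h_{n(u)}=u+o(1)$ and $\log n(u)\asymp u$.

Fix $t>0$. If $p>1/2$, then (19) gives $T_s=(\log n)^{-1/\theta+o(1)}$. By (16) and Lemma 4, as $k\to\infty$,

$$\mathbb P(H_{n(k-t)}\ge k)=k^{-t/\theta+o(1)}. \tag{21}$$

If $p=1/2$, this probability is $O(e^{-c_t\sqrt k})$ by (17). In both cases, (18) shows that $\sum_k\mathbb P(H_{n(k+t)}<k)<\infty$. Note also that $H_n$ is nondecreasing and tends to infinity.

**The lower limit.** By Borel–Cantelli, almost surely $H_{n(k+t)}\ge k$ for all large $k$. So for large $n$, the equality $H_n=k-1$ implies $n<n(k+t)$, and hence $H_n-\bar h(n)>-1-t$.

In the other direction, $\mathbb P(H_{n(k-t)}\le k-1)\to1$, so almost surely this event occurs infinitely often. Letting $t\downarrow0$ shows that the lower limit is $-1$.

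**The upper limit.** If $t>\theta$, Borel–Cantelli shows that almost surely $H_{n(k-t)}<k$ for all large $k$. So for large $n$, the equality $H_n=k$ implies $\bar h(n)\ge k-t$. The upper limit is therefore at most $\theta$.

It is at least $0$, because $H_{n(k+t)}\ge k$ eventually for every $t>0$. This settles the case $p=1/2$.

Now let $p>1/2$. Fix $0<t<\theta$ and a positive integer $b$. For $i\ge i_0$, with $i_0$ large, put $n_i=n(ib-t)$ and $N_i=n_{i_0}+\dots+n_i$. Divide the strings into consecutive blocks of sizes $n_i$.

The events that block $i$ alone has height at least $ib$ are independent. By (21), their probabilities have infinite sum. Hence, almost surely,

$$H_{N_i}\ge ib\quad\text{for infinitely many }i. \tag{22}$$

Since $n_{i-1}/n_i\to p^b$, we have $N_i/n_i\to(1-p^b)^{-1}$. Therefore

$$h_{N_i}=ib-t'+o(1),\qquad t'=t-\log_{1/p}\frac1{1-p^b}.$$

The upper limit is thus at least $t'$. Let $b\to\infty$ and $t\uparrow\theta$.

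**The golden ratio threshold.** We have $\theta<1$ exactly when $p^2<q$, that is, when $p<(\sqrt5-1)/2$. In that case the two limits confine $H_n$ eventually to a deterministic interval of length less than $2$. Such an interval contains at most two integers.

If $\theta>1$, choose $t$ and $b$ above so that $1<t'<2$. By Theorem 1(a), $H_{N_i}=ib-2$ with high probability. Any sequence $j_n$ as in the theorem would therefore satisfy $j_{N_i}\le ib-2$ for large $i$. This contradicts (22). ∎

## 7. Proof of Theorem 4

Let $k$ be an integer with $|k-\xi_n|\le2$. Since $r\log\kappa\le\omega\le\kappa\log2$, for large $n$ we have $0\le\kappa-k=O(\log\kappa)$ and $2^k\le n$. Also

$$m_b=q^{k-\xi_n}\,\omega\,r^{-b},$$

so $m_b$ is nondecreasing in $b$, and $m_0\to\infty$.

**Step 1: $\mathbb P(F_n\ge k)=e^{-\nu_k}+o(1)$.** Let $U_0$ and $U_1$ count the words of length $k$ that are prefixes of no string and of exactly one string, respectively. Put $\mathcal G=\{U_0=U_1=0\}$.

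On $\mathcal G$, every string has depth at least $k+1$. If $U_1>0$, some string has depth at most $k$. Thus

$$\mathcal G\subseteq\{F_n\ge k\}\subseteq\mathcal G\cup\{U_0>0,\ U_1=0\}. \tag{23}$$

In the estimates below, words with $n\mu(w)>n^{1/4}$ contribute $o(1)$ in total. For all other words, replacing $n$ by $x_\pm=n\pm n^{2/3}$, or $(1-\mu(w))^{n-1}$ by $e^{-n\mu(w)}$, changes each term by a factor $1+o(1)$.

Since $m_0\to\infty$, for $x=x_\pm$ we get

$$\mathbf P_x(\mathcal G)=\prod_{|w|=k}\Big(1-(1+x\mu(w))e^{-x\mu(w)}\Big)=\exp\big(-(1+o(1))\nu_k+o(1)\big).$$

Adding strings preserves $\mathcal G$. So for $n$ strings, $\mathbb P(\mathcal G)=e^{-\nu_k}+o(1)$.

It remains to bound the last event in (23). If $\nu_k\le\sqrt{m_0}$, then $\mathbb EU_0\le\nu_k/m_0\to0$. Otherwise $\mathbb EU_1=(1+o(1))\nu_k+o(1)\to\infty$.

Two distinct words of length $k$, with probabilities $\mu$ and $\mu'$, are both counted by $U_1$ with probability $n(n-1)\mu\mu'(1-\mu-\mu')^{n-2}$. This is at most $(1-p^k)^{-2}$ times the product of their individual probabilities of being counted. So in the second case, Chebyshev's inequality gives

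$$\mathbb P(U_1=0)\le1/\mathbb EU_1+O(p^k)\to0 .$$

This completes Step 1. Now fix $\eta\in(0,1)$.

**Step 2: if $k\le\xi_n-\eta$, then $\nu_k\to0$.** In this case $m_b\ge2^\eta\log\binom kb$ for every $b$. Hence

$$\binom kbm_be^{-m_b}\le C_\eta e^{-c_\eta m_b}.$$

For $b\le k/2$ we have $\binom kb\ge2^b$. Together with the monotonicity of $m_b$, this gives $m_b\ge\max(m_0,b/4)$ for all $b\le k$. Therefore $\nu_k=O_\eta(e^{-c_\eta m_0/2})\to0$.

**Step 3: if $k\ge\xi_n+\eta$, then $\nu_k\to\infty$.** Choose $b\in[1,\kappa/2]$ attaining the maximum that defines $\omega$. Then $1\le m_b\le2^{-\eta}\log\binom\kappa b$. Moreover,

$$\binom\kappa b\Big/\binom kb\le\Big(\frac{\kappa-b}{k-b}\Big)^b=e^{o(b)}=\binom\kappa b^{o(1)}.$$

This single term gives $\nu_k\ge\binom\kappa b^{1-2^{-\eta}-o(1)}\to\infty$.

Steps 1–3 prove the concentration statement and the two-point law.

For fixed $p>1/2$, we have $\log\binom\kappa b\le b\log\kappa$, with asymptotic equality for each fixed $b$. Hence $\omega\sim(\max_bbr^b)\log\log n$, which gives the formula for $\xi_n$.

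If $\varepsilon\log_2n\to\beta$, then $\kappa\sim\log_2n$. The formula for $\omega$ follows from Stirling's estimate

$$\log\binom\kappa b=\kappa\big(-t\log t-(1-t)\log(1-t)\big)+O(\log\kappa),\qquad t=b/\kappa. \qquad∎$$
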